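\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Exact simulation of lognormal diffusions on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{65C05, 65C30, 65Y20, 60G60, 60H07, 35R60}
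\keywords{Isotropic Gaussian random fields, lognormal coefficients, exact simulation, unbiased estimators, Malliavin matrix, Bayesian inversion}

\begin{abstract}
Diffusion equations on the sphere $\IS^d$, $d\ge2$, are studied whose coefficient is the exponential of a Gaussian random field of Whittle--Mat\'ern type with arbitrarily low H\"older regularity. An algorithm is constructed that samples the spherical harmonic coefficients up to degree $L$ of the field and of the solution from their exact joint law, with no truncation or discretization bias. The work for $b$ binary digits of a sample is polynomial in $L$ and $b$, in expectation and in every higher moment. In contrast, work exponential in $b$ is shown to be necessary for every method that computes the solution from prescribed linear functionals of the field. Exact sampling of failure events and of Bayesian posterior distributions follows.
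\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the work needed to draw one sample of the solution of an elliptic partial differential equation (PDE for short) with a rough random coefficient. The model is the lognormal diffusion equation
\begin{equation}\label{eq:pde}
-\nabla\cdot(e^{T}\nabla u)=f\quad\text{on }\IS^d,\qquad \int_{\IS^d}u\dd\sigma=0,
\end{equation}
where $d\ge2$, $T$ is a centered isotropic Gaussian random field (iGRF for short), and $f$ is deterministic.

For $d=2$, Herrmann, Lang, and Schwab~\cite{HLS} analyzed Finite Element, Spectral, and multilevel Monte Carlo approximations of~\eqref{eq:pde}, building on the regularity theory in~\cite{LS}. If $T$ has H\"older exponent $s\le1$, their bounds lead to about $\varepsilon^{-2/s}$ degrees of freedom for one sample with $H^1$ error $\varepsilon$. For linear functionals of the solution the rates can be doubled~\cite{Ch,TSGU}, but the work per sample remains a power of $1/\varepsilon$. Much subsequent research has reduced the cost of \emph{expectations}: see \cite{HS,DNPS,KNSV} for quasi-Monte Carlo, sparse grid, and multilevel methods, \cite{BN} for moment equations, and \cite{EHM} for failure probabilities. Randomizing the level removes the bias from an expectation if the discretization converges fast enough~\cite{RG,ARV}. None of these methods produces a sample with the law of the solution.

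For stochastic differential equations, \emph{exact simulation} was achieved by Beskos and Roberts~\cite{BR} in one dimension. The algorithm of Blanchet and Zhang~\cite{BZ} treats multivariate diffusions, but has infinite expected running time. We know of no exact algorithm for~\eqref{eq:pde}.

Our main result, Theorem~\ref{thm:main}, provides one. Let $\Pi_L$ be the projection onto spherical harmonics of degree at most $L$. For every Whittle--Mat\'ern field with continuous realizations, however rough, and every band-limited $f$, we sample
\[
(\Pi_LT,\Pi_Lu)
\]
from its exact law. Here $u$ solves~\eqref{eq:pde} with the \emph{untruncated} field $T$. The expected number of bit operations that determine the sample up to an error $\varepsilon$ is at most
\[
C\bigl(L+\log(1/\varepsilon)\bigr)^C .
\]
The work per sample is thus polylogarithmic instead of algebraic in $1/\varepsilon$. This is out of reach for methods that first draw a discretization of $T$ and then solve the PDE, as we prove in Proposition~\ref{prop:lower}.

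The algorithm exchanges the roles of input and output. It holds back a block of Gaussian variables of small variance and proposes a value of the \emph{output} in their place. The proposal is then accepted or rejected by a coin that inspects only finitely many of the fine scales of $T$. This requires three things. The output must depend nondegenerately on the block, with overwhelming probability. The discretization error must have an unbiased estimator that is cheap and surely small. Finally, the change of variables is only local, and the remaining mass must be passed on without bias.

Several tools are taken from the literature. Drawing variables only when they are inspected is the retrospective sampling of~\cite{BR}. Certifying a bound for infinitely many Gaussian variables is the record breaker technique of~\cite{BCD}, also used in~\cite{BZ}. Coins with unknown bias are the subject of the theory of Bernoulli factories~\cite{KO,NP,LKPR}. Our estimator is a von Neumann--Ulam random walk~\cite{FL} with separation of a finite-rank main part as in~\cite{HM}, applied to a parametrix equation of Levi type. Densities are represented by the multivariate Lagrange formula~\cite{Good}. Localized expansions of iGRFs were constructed in~\cite{BD}; we use a variant whose terms are cheap to evaluate on every level.

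We write $\nabla$ for the spherical gradient, regarded as $\R^{d+1}$-valued, $(\cdot,\cdot)$ for the bilinear $L^2(\IS^d)$ pairing, $|\cdot|$ for the Euclidean norm, and $\log$ for the logarithm to base $2$. Constants $c,C>0$ depend only on $d$, the law of $T$, $f$, and their subscripts. \emph{Work} means bit operations of a Turing machine with fair coins. A quantity is \emph{computable} if $b$ digits of it require work polynomial in $b$ and in the stated parameters.

The paper is divided as follows. Section~\ref{sec:field} introduces the random fields. Section~\ref{sec:reg} treats regularity and nondegeneracy of solutions. The unbiased discretization is built in Section~\ref{sec:disc}. Section~\ref{sec:exact} contains the algorithm, its analysis, and its consequences. The construction of the expansion of $T$ and the implementation in finite precision are deferred to two appendices.

\section{Isotropic Gaussian random fields}\label{sec:field}

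In this section we fix the class of fields and write them as series that can be sampled one term at a time. Let $(Y_{\ell m})$ be the standard real orthonormal basis of spherical harmonics, and let $\cH_{1:L}$ be the span of those of degree $1\le\ell\le L$. The coefficients $(T,Y_{\ell m})$ are independent and centered normal. Their variances $A_\ell$ form the \emph{angular power spectrum}.

\begin{assumption}\label{ass}
All $A_\ell$ are positive, and for all sufficiently large $\ell$,
\[
A_\ell=\sum_{j\ge0}B_j(1+\ell)^{-\alpha-j},\qquad \alpha>d,\quad B_0>0,\quad |B_j|\le C^{j+1}.
\]
The numbers $\alpha$, $B_j$, $A_\ell$ are computable, with parameters $j$ and $\ell$. The source $f$ is a nonzero finite linear combination, with rational coefficients, of the $Y_{\ell m}$ with $\ell\ge1$.
\end{assumption}

The assumption is in force from now on. It covers the spectra $A_\ell=(1+\ell)^{-\alpha}$ of the experiments in~\cite{HLS} and the Whittle--Mat\'ern spectra $A_\ell=c_0(\varkappa^2+\ell(\ell+d-1))^{-\alpha/2}$, for all rational $\alpha>d$ and $c_0,\varkappa>0$. The smoothness $(\alpha-d)/2$ of $T$ may be arbitrarily small. The Cameron--Martin space $H_T$ has the norm $\|\eta\|_T^2=\sum A_\ell^{-1}(\eta,Y_{\ell m})^2$. It equals $H^{\alpha/2}(\IS^d)$ and embeds into $C^0(\IS^d)$.

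We identify $\IS^d$ with the surface of the cube $[-\frac12,\frac12]^{d+1}$ by radial projection. This map is bi-Lipschitz, and $\mathrm d\sigma=\jmath(x)\dd x$ with $\jmath(x)=\frac12|x|^{-d-1}$ on the cube. Let $\cD_k$ be the partition of the faces into dyadic cubes $Q$ of side $2^{-k}$ and center $x_Q$. For an index $\lambda=(Q,i)$ with $Q\in\cD_k$, $k\ge0$, and $i\in\N_0^{d+1}$, set
\[
|\lambda|:=k+i_0+\dots+i_d,\qquad \omega_\lambda(x):=(1+2^k|x-x_Q|)^{-d-1}.
\]
At most $C2^{dv}$ indices satisfy $|\lambda|\le v$. Moreover $\sum_\lambda\varrho^{|\lambda|}\omega_\lambda\le C_\varrho$ for every $\varrho\in(0,1)$. The following lemma is proved in Appendix~\ref{app:field}.

\begin{lemma}\label{lem:field}
There are rational $\varrho,\gamma\in(0,1)$ and real functions $\psi_\lambda$, computable with parameter $|\lambda|$, such that $T=\sum_\lambda\xi_\lambda\psi_\lambda$ in law for independent standard normal $\xi_\lambda$, and
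\begin{equation}\label{eq:psi}
|\psi_\lambda(x)|\le C\varrho^{3|\lambda|}\omega_\lambda(x),\qquad
|\psi_\lambda(x)-\psi_\lambda(y)|\le C\varrho^{3|\lambda|}|x-y|^\gamma\bigl(\omega_\lambda(x)+\omega_\lambda(y)\bigr).
\end{equation}
\end{lemma}

The algorithm needs an unlimited supply of untouched variables of small variance. We therefore superpose independent copies of this series. With $\delta_n:=cn^{-4}$, normalized by $\sum_{n\ge1}\delta_n^2=1$, we realize $T$ as
\begin{equation}\label{eq:series}
T=\sum_{n\ge1}\sum_\lambda\delta_n\,\xi_{n\lambda}\,\psi_\lambda
\end{equation}
with independent standard normal $\xi_{n\lambda}$. We call $(n,\lambda)$ a \emph{site} and $n$ its \emph{layer}, and define
\[
r_{n\lambda}:=n\varrho^{-|\lambda|},\qquad \|\xi\|_*:=\max\Bigl\{1,\ \sup_{n,\lambda}|\xi_{n\lambda}|/r_{n\lambda}\Bigr\}.
\]
At most $Ct^C$ sites satisfy $r_{n\lambda}\le t$, and
\begin{equation}\label{eq:weights}
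\delta_n r_{n\lambda}\varrho^{3|\lambda|}\le r_{n\lambda}^{-1}\,n^{-2}\varrho^{|\lambda|}.
\end{equation}
By~\eqref{eq:psi}, \eqref{eq:weights}, and a union bound, there is an integer $C_1$ such that every subseries $S$ of~\eqref{eq:series} satisfies
\begin{equation}\label{eq:tail}
\|S\|_{C^\gamma}\le C_1\|\xi\|_*,\qquad\text{and}\qquad \IP(\|\xi\|_*>t)\le Ce^{-t^2/4}\quad(t\ge1).
\end{equation}

\section{Regularity and nondegeneracy of solutions}\label{sec:reg}

We first rewrite the PDE as a weakly singular integral equation. We then show that functionals of the solution are strongly convex in many directions, and deduce that their derivative is rarely small.

Fix $L\in\N$ and a parameter $N\ge1$. The letter $K$ stands for a quantity of the form $CL^Ce^{CN}$ that may grow from line to line. A complex function $S$ is \emph{admissible} if $\|S\|_{C^\gamma}\le N$ and $|\operatorname{Im}S|\le1/2$. Let $u_S$ solve~\eqref{eq:pde} with $S$ in place of $T$. Let $F(S)\in\C^q$, $q\le CL^d$, be the vector of spherical harmonic coefficients of $(\Pi_LS,\Pi_Lu_S)$, where the vanishing mean of $u_S$ is omitted. The task is to sample $F(T)$.

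By the Lax--Milgram lemma, $F$ is holomorphic on $\{S\in C^0:|\operatorname{Im}S|<1\}$. Cauchy's estimates give, as multilinear maps on $C^0$,
\begin{equation}\label{eq:DF}
\|D^jF(S)\|\le K\qquad\text{for $j\le3$ and admissible $S$.}
\end{equation}

Let $G$ be the Green function of $-\Delta$ on $\IS^d$. It depends only on the geodesic distance $\vartheta$, and
\[
\partial_\vartheta G=-\frac{1}{|\IS^d|\sin^{d-1}\vartheta}\int_\vartheta^\pi\sin^{d-1}t\dd t .
\]
The matrix $\cG(x,y):=\nabla_x\otimes\nabla_yG(x,y)$ is bounded by $C|x-y|^{-d}$, and its first derivatives by $C|x-y|^{-d-1}$. Set
\[
k_S(x,y):=\bigl(1-e^{S(y)-S(x)}\bigr)\cG(x,y)\jmath(y),\qquad w_g:=\nabla(-\Delta)^{-1}g .
\]
Kernels act on $\C^{d+1}$-valued functions by integration against $\mathrm dy$.

\begin{lemma}\label{lem:ie}
Let $S$ be admissible. Then, whenever $|x-x'|+|y-y'|\le h\le|x-y|/2$,
\begin{equation}\label{eq:kernel}
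|k_S(x,y)|\le K|x-y|^{\gamma-d},\qquad |k_S(x,y)-k_S(x',y')|\le Kh^{\gamma/2}|x-y|^{\gamma/2-d}.
\end{equation}
The operator $I-k_S$ is invertible on $L^\infty$, and its inverse has norm at most $K$. If $g=f$ or $g\in\cH_{1:L}$, the solution of $-\nabla\cdot(e^S\nabla z)=g$ satisfies
\[
(I-k_S)\nabla z=e^{-S}w_g,\qquad \|\nabla z\|_{C^{\gamma/2}}\le K\|g\|_{L^2}.
\]
\end{lemma}

\begin{proof}
The bounds on $\cG$ and the H\"older continuity of $S$ imply~\eqref{eq:kernel}. Let $P$ be the orthogonal projection of $L^2(\IS^d;\C^{d+1})$ onto the gradients, and $P^\perp:=I-P$. The operator $P$ is the sum of a principal value integral with kernel $\cG$ and a multiplication operator. The latter commutes with $a:=e^S$. Hence $k_S=-a^{-1}(Pa-aP)$, that is,
\[
I-k_S=a^{-1}(Pa+aP^\perp).
\]
The equation $Pav+aP^\perp v=w$ is equivalent to the triangular system
\[
P^\perp aP^\perp v=P^\perp w,\qquad PaPv=Pw-2PaP^\perp v .
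\]
Since $\operatorname{Re}a\ge1/K$, the Lax--Milgram lemma bounds $(I-k_S)^{-1}$ on $L^2$ by $K$. By~\eqref{eq:kernel}, a fixed power $k_S^j$ maps $L^2$ to $L^\infty$ with norm at most $K$. The bound on $L^\infty$ follows from
\[
(I-k_S)^{-1}=I+\dots+k_S^{j-1}+k_S^j(I-k_S)^{-1}.
\]
The field $v=\nabla z$ satisfies $P^\perp v=0$ and $Pav=w_g$, which gives the integral equation. Finally, \eqref{eq:kernel} shows that $k_S$ maps $L^\infty$ to $C^{\gamma/2}$ with norm at most $K$.
\end{proof}

The first derivative of $F_g(S):=(u_S,g)$ has the density $-e^S\nabla u_S\cdot\nabla z$, which gives no obvious lower bound. The second derivative is large on thin laminates.

\begin{lemma}\label{lem:convex}
Let $S$ be real and admissible, let $g\in\cH_{1:L}$ with $\|g\|_{L^2}=1$, and let $m\in\N$. There is a subspace $V\subset H_T$ of dimension $m$ such that
\[
D^2F_g(S)[\eta,\eta]\ge (Km^C)^{-1}\|\eta\|_T^2\qquad\text{for all }\eta\in V.
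\]
\end{lemma}

\begin{proof}
Let $a=e^S$, let $z$ be as in Lemma~\ref{lem:ie}, and set $U:=\sqrt a\,\nabla u_S$ and $U':=\sqrt a\,\nabla z$. Both fields have $C^{\gamma/2}$ norm at most $K$.

We first find a point where neither is small. From $1=\int a\nabla z\cdot\nabla g\dd\sigma$ we get $\|U'\|_\infty\ge1/K$. Hence $|U'|\ge1/K$ on a ball $B$ of radius at least $1/K$. Let $\varphi_0$ be a standard cutoff function supported in $B$. The nonzero polynomial $f$ vanishes to bounded order, so
\[
1/K\le\int f^2\varphi_0^2\dd\sigma=\int a\nabla u_S\cdot\nabla(f\varphi_0^2)\dd\sigma\le K\sup_B|U| .
\]
Thus there is $x_0\in B$ at which $p:=U(x_0)$ and $p':=U'(x_0)$ have length at least $1/K$. Choose orthonormal tangent vectors $e_1,e_2$ and an angle $\vartheta$ with
\[
p=|p|(\cos\vartheta\,e_1+\sin\vartheta\,e_2),\qquad p'=|p'|(\cos\vartheta\,e_1-\sin\vartheta\,e_2).
\]

Let $P_a$ be the orthogonal projection onto $\sqrt a\,\nabla H^1$. Differentiating the inverse of $-\nabla\cdot e^{S+t\eta}\nabla$ twice in $t$ gives
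\begin{equation}\label{eq:hess}
D^2F_g(S)[\eta,\eta]=\bigl(\eta U,(2P_a-I)(\eta U')\bigr).
\end{equation}
Take normal coordinates at $x_0$ whose first two axes are $e_1,e_2$. Fix a nonzero $\beta_0\in C_c^\infty((-1,1)^d)$ and a small constant $\epsilon_1>0$. For $r>0$ and $h:=\epsilon_1r/m$, let $V$ consist of the functions $\eta=\partial_1\varphi$ with
\[
\varphi(x)=\sum_{j=1}^m c_j\,\beta_0(x_1/h-2j,\ x_2/r,\dots,x_d/r),\qquad c_j\in\R.
\]
The summands have disjoint supports. Therefore $\|\partial_i\varphi\|_{L^2}\le C\epsilon_1\|\eta\|_{L^2}$ for $i\ge2$, and $\|\eta\|_T\le Ch^{-C}\|\eta\|_{L^2}$.

We can choose $r\ge1/K$ so small that, on these supports, $a$, $U$, $U'$, the metric, and the coordinate frame differ from their values at $x_0$ by a relative error of at most $\epsilon_1$. Let $w$ be the vector field $\partial_1\varphi\,\partial_2-\partial_2\varphi\,\partial_1$ divided by the Riemannian volume density. It is divergence free. Up to errors of $L^2$ norm at most $C\epsilon_1\|\eta\|_{L^2}$,
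\[
\eta e_1\approx\sqrt{a/a(x_0)}\,\nabla\varphi\in\operatorname{ran}P_a,\qquad
\eta e_2\approx\sqrt{a(x_0)/a}\;w\in\ker P_a .
\]
So the isometry $2P_a-I$ approximately fixes $\eta e_1$ and reverses $\eta e_2$. It therefore maps $\eta p'/|p'|$ to $\eta p/|p|$, up to an error of the same size. The right side of~\eqref{eq:hess} is thus at least $(1-C\epsilon_1)|p||p'|\|\eta\|_{L^2}^2$, which proves the lemma for small $\epsilon_1$.
\end{proof}

For $\theta\in\R^q$ let $\mu_\theta(S)$ be the norm of $\theta\cdot DF(S)$ as a functional on $H_T$. Its square is the variance of this functional applied to an independent copy of $T$. Hence
\begin{equation}\label{eq:parseval}
\mu_\theta(S)^2=\sum_\lambda\bigl(\theta\cdot DF(S)\psi_\lambda\bigr)^2 ,
\end{equation}
and $\theta\mapsto\mu_\theta(T)^2$ is the quadratic form of the Malliavin matrix of $F(T)$. We shall mostly work with a large integer $M$ and
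\begin{equation}\label{eq:M}
M\ge(2L)^{C_0},\qquad N=(\log M)^{2/3}.
\end{equation}
For each given $K$ and $\epsilon>0$, we then have $K\le M^\epsilon$ if $C_0$ is large enough.

\begin{proposition}\label{prop:nondeg}
For every $\epsilon\in(0,1)$ there is $C_0$ such that~\eqref{eq:M} implies
\[
\IP\Bigl(\min_{|\theta|=1}\mu_\theta(T)<M^{-\epsilon}\Bigr)\le C\exp\bigl(-c(\log M)^{4/3}\bigr).
\]
\end{proposition}

\begin{proof}
Set $t:=M^{-\epsilon}$ and $m:=3q+\lceil\log M\rceil\le K$. For a number $\tau\in(0,1)$ chosen below, write $T=T'+\tau T''$. Here $T''$ is a copy of $T$, and $T'$ is an independent copy multiplied by $\sqrt{1-\tau^2}$. By~\eqref{eq:tail}, the event $\mathcal E$ that $T'$ and $T''$ both have $C^\gamma$ norm at most $N/2$ has probability at least $1-Ce^{-cN^2}$.

Fix a unit vector $\theta$. Then $\theta\cdot F(S)=(S,g')+F_g(S)$, where $g,g'$ have degree at most $L$ and $\|g\|_{L^2}^2+\|g'\|_{L^2}^2=1$. We claim that
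\begin{equation}\label{eq:smallball}
\IP\bigl(\mathcal E\cap\{\mu_\theta(T)\le2t\}\bigr)\le(Kt)^m .
\end{equation}
On $\mathcal E$ we have $\theta\cdot DF(T)g'\ge\|g'\|_{L^2}^2-K\|g\|_{L^2}$, and $\|g'\|_T\le K$. If $\|g\|_{L^2}$ is below a suitable threshold $1/K$, this gives $\mu_\theta(T)\ge1/K>2t$, and the event in~\eqref{eq:smallball} is empty.

Otherwise, condition on $T'$ with $\|T'\|_{C^\gamma}\le N/2$. Lemma~\ref{lem:convex} provides an $m$-dimensional space $V$ on which $\theta\cdot D^2F(T')\ge\kappa\|\cdot\|_T^2$. The number $\kappa\ge1/K$ does not depend on $\theta$ or $T'$. By~\eqref{eq:DF} we can choose $\tau\ge1/K$, also independent of $\theta$ and $T'$, such that $\theta\cdot D^2F(T)\ge\frac\kappa2\|\cdot\|_T^2$ on $V$ whenever $\mathcal E$ occurs.

Write $T''=\eta+T^\perp$, where $\eta$ is standard normal in $V$ and independent of $T^\perp$, and condition on $T^\perp$ as well. The set of $\eta$ for which $\mathcal E$ occurs is convex. On this set the function $\eta\mapsto\theta\cdot F(T)$ has Hessian at least $\kappa\tau^2/2$ and gradient of length at most $\tau\mu_\theta(T)$. The part of the set where $\mu_\theta(T)\le2t$ therefore has diameter at most $8t/(\kappa\tau)\le Kt$. Its Gaussian measure is at most $(Kt)^m$, which proves~\eqref{eq:smallball}.

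On $\mathcal E$ the map $\theta\mapsto\mu_\theta(T)$ is Lipschitz with constant $K$. We apply~\eqref{eq:smallball} on a $(t/K)$-net of the unit sphere of $\R^q$. For large $C_0$ we have $K\le t^{-1/2}$, and the resulting bound is
\[
(K/t)^q(Kt)^m\le t^{(m-3q)/2}\le t^{(\log M)/2}.
\]
Adding the probability of the complement of $\mathcal E$ finishes the proof.
\end{proof}

The same convexity limits all pathwise methods that rely on a fixed discretization of the field. Examples are truncated Karhunen--Lo\`eve or needlet expansions, and values of $T$ on a grid.

\begin{proposition}\label{prop:lower}
Let $0\ne g\in\cH_{1:L}$. Let $\widehat X$ be a measurable function of $n\ge1$ prescribed continuous linear functionals of $T\in C^0(\IS^d)$ and of randomness independent of $T$. If $\IP(|\widehat X-(u,g)|\le\varepsilon)\ge1/2$ for some $\varepsilon\in(0,1)$, then $n\ge c_g\varepsilon^{-c}$.
\end{proposition}

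\begin{proof}
Use the decomposition from the previous proof, with a constant $N$ so large that $\IP(\mathcal E)\ge3/4$, and with $m=n+1$. Then $\kappa,\tau\ge c_gn^{-C}$. Given $T'$, the space $V$ contains a unit vector $\eta$ on which all $n$ functionals vanish. Write $T''=\xi\eta+T^\perp$ with $\xi$ standard normal and independent of $T^\perp$. Then $\widehat X$ does not depend on $\xi$. On the interval of $\xi$ where $\mathcal E$ occurs, $(u,g)$ has second derivative at least $\kappa\tau^2/2$ in $\xi$. It is therefore within $\varepsilon$ of $\widehat X$ on a set of measure at most $C(\varepsilon/\kappa\tau^2)^{1/2}$. Hence $1/2\le1/4+C_gn^C\varepsilon^{1/2}$.
\end{proof}

\section{Discretization without bias}\label{sec:disc}

In this section $M$ is a power of two and~\eqref{eq:M} holds. We consider the part
\begin{equation}\label{eq:T1}
T_1:=\sum_{r_{n\lambda}>M^{10}}\delta_n\xi_{n\lambda}\psi_\lambda
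\end{equation}
of the field. Its variables are called \emph{hidden}. We regard them as fixed numbers with $|\xi_{n\lambda}|\le r_{n\lambda}$ that can be read one at a time.

\subsection{Bounded unbiased estimators}

Let $w$ be a number, vector, or matrix that depends on the hidden variables. An \emph{estimator of $w$ with bound $\kappa$} is a randomized procedure that reads finitely many of them and returns $\widehat w$ such that, for all values of the hidden variables,
\[
|\widehat w|\le\kappa\ \text{ almost surely},\qquad \E(\widehat w)=w .
\]
The expectation refers only to the internal randomness of the procedure. If $w$ is real, we replace $\widehat w$ by its real part.

Estimators can be added. Products are estimated by multiplying independent runs, all with the same hidden variables. A sum or integral is estimated by drawing one term and dividing its estimator by the probability or density of the draw.

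We fix a $2\pi$-periodic function $\beta\colon\R\to[0,1]$ with $\beta=1$ on $[0,\frac12]$ and $\beta=0$ on $[1,5]$, glued together from $e^{-1/t}$ in the usual way. It is of Gevrey class $2$. Hence its Fourier coefficients satisfy $|\beta_j|\le Ce^{-c\sqrt{|j|}}$, and they are computable by the trapezoidal rule.

\begin{lemma}\label{lem:calc}
Let the number $w$ have an estimator with bound $\kappa\le1/4$.
\begin{enumerate}
\item If the $c_j$ are computable and $|c_j|\le1$, then $\sum_{j\ge1}c_jw^j$ has an estimator with bound $2\kappa$.
\item If $w$ is real and $t\in\R$ is known, then $\beta(t+w)-\beta(t)$ has an estimator with bound $C\kappa$.
\end{enumerate}
In both cases the number of calls to the estimator of $w$ has finite moments of all orders.
\end{lemma}

\begin{proof}
For (1), draw $j$ with probability $2^{-j}$ and return $2^jc_j$ times the product of $j$ independent runs.

For (2), let $j\ne0$. By (1) and the product rule, $e^{\mathrm iw/j}$ has an estimator of the form $1+\mathrm i\widehat w/j+\widehat w'$ with $\widehat w$ real and $|\widehat w'|\le2\kappa^2/j^2$. Its modulus is at most $1+3\kappa^2/j^2$, and its distance to $1$ is at most $2\kappa/|j|$. The product of $j^2$ independent runs estimates $e^{\mathrm ijw}$. By telescoping, it differs from $1$ by at most $C|j|\kappa$. Now use
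\[
\beta(t+w)-\beta(t)=\sum_{j\ne0}\beta_je^{\mathrm ijt}(e^{\mathrm ijw}-1),
\]
and draw $j$ with probability comparable to $2^{-|j|^{1/3}}$.
\end{proof}

\subsection{A Nystr\"om method with a randomized remainder}

We now show that the whole error of a simple discretization, including the effect of $T_1$, has a small estimator. We call a procedure \emph{cheap} if its work $W$ satisfies $\|W\|_{L^p}\le C_pM^C$ for all $p<\infty$, with an exponent $C$ that does not depend on $p$.

\begin{proposition}\label{prop:est}
Let $S$ and $S+T_1$ be admissible, and let $S$ be computable with parameter $M$. From $S$ alone one can compute, with work $CM^C$, a vector $\overline F(S)$ with rational real and imaginary parts such that $F(S+T_1)-\overline F(S)$ has a cheap estimator with bound $M^{-9}$. In particular, $|F(S)-\overline F(S)|\le M^{-9}$. If $S$ is real, so is $\overline F(S)$.
\end{proposition}

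\begin{proof}
\emph{The hidden field.} Given points $x,y$, we draw a site with probability at least
\[
c\,n^{-2}\varrho^{|\lambda|}\bigl(\omega_\lambda(x)+\omega_\lambda(y)\bigr).
\]
To do so, draw $n$ with probability $1/(n(n+1))$, and draw $k,i_0,\dots,i_d$ from geometric laws with ratio $\varrho$. Then pick one of the two points, draw $j\ge0$ with probability $2^{-j-1}$, and draw $Q\in\cD_k$ uniformly among the cubes within distance $C2^{j-k}$ of the cube containing that point. By~\eqref{eq:psi} and~\eqref{eq:weights}, this gives estimators of $T_1(x)$ and of $T_1(y)-T_1(x)$ with bounds $CM^{-10}$ and $CM^{-10}|x-y|^\gamma$. By Lemma~\ref{lem:calc}(1), the same holds for $e^{-T_1(x)}-1$ and for $e^{T_1(y)-T_1(x)}-1$.

\emph{The main part.} Let $h$ be the largest dyadic number with $h^{\gamma/2}\le M^{-10}$, and use the partition into cubes of side $h$. On each product $Q\times Q'$ of such cubes, let $\bar k$ be the value $k_S(x_Q,x_{Q'})$, rounded to accuracy $h$, if $|x_Q-x_{Q'}|\ge Ch$. Let $\bar k=0$ on the remaining products. By~\eqref{eq:kernel},
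\[
|k_S-\bar k|(x,y)\le KM^{-10}|x-y|^{\gamma/2-d}.
\]
Lemma~\ref{lem:ie} and a Neumann series show that $\cR:=(I-\bar k)^{-1}$ has norm at most $K$ on $L^\infty$. We have $\cR=I+\bar r$ with a piecewise constant kernel $\bar r$, which is found by inverting a rational matrix of size $CM^C$. The operator bound means that $\sup_x\int|\bar r(x,y)|\dd y\le K$.

\emph{The random walk.} Set $E:=k_{S+T_1}-\bar k$. Since
\[
k_{S+T_1}(x,y)-k_S(x,y)=-e^{S(y)-S(x)}\bigl(e^{T_1(y)-T_1(x)}-1\bigr)\cG(x,y)\jmath(y),
\]
the matrix $E(x,y)$ has an estimator with bound $KM^{-10}|x-y|^{\gamma/2-d}$.

Suppose that a function $w$ has an estimator with bound $\kappa$ at every point. Then $Ew(x)$ has one with bound $KM^{-10}\kappa$: draw $y$ with a density comparable to $|x-y|^{\gamma/2-d}$. Such a density is obtained by drawing a level $j$ with probability proportional to $2^{-j\gamma/2}$, and then a uniform point in the cubes of $\cD_j$ that meet the one containing $x$. Likewise, $\cR w(x)$ has an estimator with bound $K\kappa$: with equal probabilities, either stay at $x$ or draw $y$ with density proportional to the size of $\bar r(x,\cdot)$. Each of these operations calls the estimator of $w$ only once.

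Let $w_0:=e^{-S-T_1}w_f$, and let $\bar w_0$ be the rounded piecewise constant interpolant of $e^{-S}w_f$. Then $w_0-\bar w_0$ has pointwise estimators with bound $KM^{-10}$. By Lemma~\ref{lem:ie},
\[
\nabla u_{S+T_1}-\cR\bar w_0=\cR(w_0-\bar w_0)+\sum_{j\ge1}(\cR E)^j\cR w_0 .
\]
The $j$-th term has estimators with bound $K(KM^{-10})^j$. Drawing $j$ with probability $2^{-j}$, we obtain pointwise estimators of the left side with bound $KM^{-10}$.

\emph{The coefficients.} The entries of $F(S+T_1)$ are the integrals
\[
\int(S+T_1)\,Y_{\ell m}\,\jmath\dd x\qquad\text{and}\qquad\int\nabla u_{S+T_1}\cdot w_{Y_{\ell m}}\,\jmath\dd x .
\]
Define $\overline F(S)$ by dropping $T_1$ in the first integral, replacing $\nabla u_{S+T_1}$ by $\cR\bar w_0$ in the second, and replacing all other factors by their rounded piecewise constant interpolants. Estimating the difference of the integrands at a uniformly drawn point gives the bound $KM^{-10}\le M^{-9}$.

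All indices, levels, and numbers of factors drawn above have bit lengths or values with moments of all orders, uniformly in $M$. So the estimator is cheap; see Appendix~\ref{app:bits}. The bound on $F(S)-\overline F(S)$ is the case $T_1=0$.
\end{proof}

\section{Exact simulation and its complexity}\label{sec:exact}

We describe the algorithm in terms of real numbers. Appendix~\ref{app:bits} explains how it runs on a Turing machine with the same output law.

A \emph{state} $s$ is a finite set of \emph{revealed} sites together with the values of their variables. Let $\IP_s$ be the product measure under which the revealed variables have these values, and every other $\xi_{n\lambda}$ is standard normal conditioned on $|\xi_{n\lambda}|\le r_{n\lambda}$. To \emph{reveal} a site is to draw its variable from $\IP_s$ and add it to the state.

\subsection*{Initialization}
Enumerate the sites so that $r_{n\lambda}$ is nondecreasing. The $j$-th site has $cj^c\le r_{n\lambda}\le j$, and the probability $p_j$ that its variable exceeds $r_{n\lambda}$ in modulus is at most $Ce^{-cj^c}$. Let $j_0$ be the last index for which this happens, with $j_0=0$ if there is none.

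We draw $j_0$ from its computable distribution function $\IP(j_0\le j)=\prod_{i>j}(1-p_i)$. We then draw the variables with index less than $j_0$ without conditioning, and the one with index $j_0$ conditioned to exceed its threshold. The resulting state $s$ satisfies $\E(\IP_s)=\IP$, and the work has moments of all orders. The state determines $\|\xi\|_*$. We compute an integer $N_0$ with
\[
C_1\|\xi\|_*+1\le N_0\le C_1\|\xi\|_*+3 .
\]

\subsection*{A stage of the algorithm}
A stage has a parameter $M$, a power of two that satisfies~\eqref{eq:M}. Set
\[
R:=M^{1/10},\qquad \Lambda:=\{\lambda:\varrho^{-|\lambda|}\le M^{\epsilon_0}\},\qquad m:=\#\Lambda .
\]
Here $\epsilon_0\in(0,\frac14]$ is a fixed rational number, so small that $m\le R$ for all large $M$. The constant $C_0$ is chosen after $\epsilon_0$, large enough for all estimates below.

\smallskip
\emph{Step 1.} If $N_0>N$, or if the work spent so far is at least $M$, skip the stage. Otherwise fewer than $M$ sites are revealed, so some layer $n_*\in(M,2M]$ contains no revealed site. Take the first such layer, and put $\delta:=\delta_{n_*}$ and $\Xi:=(\xi_{n_*\lambda})_{\lambda\in\Lambda}$. Reveal all sites with $r_{n\lambda}\le M^{10}$ except those of $\Xi$. Then
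\[
T=S_\Xi+T_1,\qquad S_\zeta:=T_0+\delta\sum_{\lambda\in\Lambda}\zeta_\lambda\psi_\lambda\quad(\zeta\in\C^m),
\]
where $T_0$ is known and $T_1$ is as in~\eqref{eq:T1}. Since $j_0<M$, all hidden variables obey their thresholds. The vector $\Xi$ is standard normal conditioned on a box $\cQ\supset[-M,M]^m$, and it is independent of the hidden variables. By~\eqref{eq:tail}, $S_\zeta$ and $S_\zeta+T_1$ are admissible for $\max_\lambda|\zeta_\lambda|\le3R$.

\smallskip
\emph{Step 2.} Compute $F_0:=\overline F(T_0)$ and the rational $q\times m$ matrix $J$ with columns
\[
J_\lambda:=M^4\bigl(\overline F(T_0+M^{-4}\psi_\lambda)-F_0\bigr).
\]
Unless $JJ^\top\ge M^{-1}I$, skip the rest of the stage. Note that, by Proposition~\ref{prop:est} and~\eqref{eq:DF},
\begin{equation}\label{eq:J}
|J_\lambda-DF(T_0)\psi_\lambda|\le KM^{-4}.
\end{equation}

\smallskip
The last step needs some preparation. Let $J^+:=J^\top(JJ^\top)^{-1}$, which has norm at most $M^{1/2}$. Define
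\[
e(\zeta):=\delta^{-1}J^+\bigl(F(S_\zeta+T_1)-F_0-\delta J\zeta\bigr),\qquad \Theta(\zeta):=\zeta+e(\zeta).
\]
These maps depend on the hidden variables. They are holomorphic, and real for real $\zeta$. Since $JJ^+=I$,
\begin{equation}\label{eq:key}
F(T)=F_0+\delta J\,\Theta(\Xi).
\end{equation}
It is thus enough to sample $\Theta(\Xi)$, and we shall do so without sampling $\Xi$.

\begin{lemma}\label{lem:e}
For $\max_\lambda|\zeta_\lambda|\le3R$, the vector $e(\zeta)$ has a cheap estimator with bound $M^{-2}$.
\end{lemma}

\begin{proof}
We have $\|S_\zeta-T_0\|_\infty\le C\delta R$. Taylor's formula, \eqref{eq:DF}, \eqref{eq:J}, and Proposition~\ref{prop:est} bound the known vector $\overline F(S_\zeta)-F_0-\delta J\zeta$ by
\[
2M^{-9}+K\delta^2R^2+K\delta mRM^{-4}\le KM^{-7}.
\]
Add the estimator of $F(S_\zeta+T_1)-\overline F(S_\zeta)$ and apply $\delta^{-1}J^+$, whose norm is at most $CM^{9/2}$.
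\end{proof}

In particular $|e|\le M^{-2}$. By Cauchy's estimates, $\|De\|\le1/2$ on the real ball $|\zeta|\le2R$. Hence $\Theta$ maps this ball diffeomorphically onto a set that contains the ball of radius $R$. Let $\phi$ be the standard normal density on $\R^m$, and define
\begin{gather*}
\chi_0(Z):=\mathbf 1_{|Z|\le R}\bigl(1-e^{-R\beta(|Z|^2/R^2)}\bigr),\qquad
\chi(\Xi):=\mathbf 1_{|\Xi|\le2R}\,\chi_0(\Theta(\Xi)),\\
\rho(Z):=\frac{\phi(\Theta^{-1}Z)}{\phi(Z)\det D\Theta(\Theta^{-1}Z)}\qquad(|Z|\le R).
\end{gather*}
By the change of variables formula, $\Theta$ maps the measure $\chi\phi\dd\Xi$ to $\chi_0\rho\phi\dd Z$.

The cutoff is designed so that both parts of the splitting $1=\chi+(1-\chi)$ can be simulated. In the variable $Z$ the factor $\chi_0$ is known exactly, so its zeros do no harm. In the variable $\Xi$ the factor $1-\chi$ is unknown, but it is positive and its logarithm varies slowly.

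\begin{lemma}\label{lem:coins}
The numbers $\rho(Z)$ for $|Z|\le R$, and $1-\chi(\Xi)$ for $\Xi\in\R^m$, have cheap estimators with values in $[0,2]$.
\end{lemma}

\begin{proof}
We use Lagrange's formula in the following form. Let $\Psi,h_1,\dots,h_m$ be holomorphic near a closed polydisc of radius $r$ about $0$, with $|h_i|<r$ there. Then $\zeta+h(\zeta)$ has exactly one zero $\zeta^*$ in the polydisc, and
\[
\frac{\Psi(\zeta^*)}{\det(I+Dh(\zeta^*))}
=\frac1{(2\pi\mathrm i)^m}\oint_{|\zeta_1|=\dots=|\zeta_m|=r}\frac{\Psi(\zeta)\dd\zeta}{\prod_i(\zeta_i+h_i(\zeta))}.
\]
Indeed, by Rouch\'e's theorem the first factor of the denominator has one simple zero in $\zeta_1$, holomorphic in the other variables. The other factors do not vanish when those variables lie on their circles. Taking the residue in $\zeta_1$ leaves an integral of the same form in $m-1$ variables. The claim follows by induction and Schur's determinant formula.

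We apply this with $r=M^{-1}$, $h=e(Z+\cdot)$, and $\Psi=\phi(Z+\cdot)/\phi(Z)$. For $\zeta$ uniformly distributed on the torus of radius $M^{-1}$ we get
\[
\rho(Z)=\E_\zeta\Bigl(e^{-Z\cdot\zeta-\zeta\cdot\zeta/2}\prod_{i=1}^m\bigl(1+e_i(Z+\zeta)/\zeta_i\bigr)^{-1}\Bigr).
\]
By Lemmas~\ref{lem:e} and~\ref{lem:calc}(1), each factor of the product has an estimator within $2/M$ of $1$. The exponential is within $CR\sqrt m/M$ of $1$. Since $m\le R=M^{1/10}$, the resulting estimator of $\rho(Z)$ has real part in $[0,2]$.

If $|\Xi|>2R$, then $1-\chi(\Xi)=1$. Otherwise set
\[
t:=|\Xi|^2/R^2,\qquad w:=\bigl(2\,\Xi\cdot e(\Xi)+e(\Xi)\cdot e(\Xi)\bigr)/R^2 .
\]
Then $t+w=|\Theta(\Xi)|^2/R^2\in[0,5]$. As $\beta$ vanishes on $[1,5]$,
\[
1-\chi(\Xi)=e^{-R\beta(t)}\exp\bigl(-R(\beta(t+w)-\beta(t))\bigr).
\]
The number $w$ has an estimator with bound $5M^{-2}/R$. By both parts of Lemma~\ref{lem:calc}, the last exponential has an estimator within $CM^{-2}$ of $1$.
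\end{proof}

\emph{Step 3.} Repeat the following round until it ends in acceptance. Draw a standard normal vector $Z\in\R^m$ and toss a fair coin.
\begin{itemize}
\item \emph{Heads.} If $|Z|>R$, reject. Otherwise run the estimator of $\rho(Z)$, and accept with probability $\frac12\chi_0(Z)$ times its value. On acceptance, stop and output
\[
X:=F_0+\delta JZ .
\]
\item \emph{Tails.} If $Z\notin\cQ$, reject. Otherwise set $\Xi:=Z$, run the estimator of $1-\chi(\Xi)$, and accept with probability one half of its value. On acceptance, add $\Xi$ and the hidden variables read in this round to the state, and go to the next stage.
\end{itemize}
A hidden variable that is not yet revealed is drawn from $\IP_s$ when it is first read, and is kept for the rest of the round. After a rejection, everything drawn in the round is discarded.

\begin{lemma}\label{lem:round}
Let $s$ be the state before Step 3, and let $s'$ be the state after it if there is no output. Step 3 is cheap. For every Borel set $B\subset\R^q$,
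\[
\IP(\text{output and }X\in B)=\int\mathbf 1_{F(T)\in B}\,\chi\dd\IP_s,\qquad
\E\bigl(\mathbf 1_{\text{no output}}\,\IP_{s'}\bigr)=(1-\chi)\,\IP_s .
\]
The probability of no output is at most $Ce^{-R}$.
\end{lemma}

\begin{proof}
The law of a round does not change if all hidden variables are drawn from $\IP_s$ in advance and then looked up. Let $\pi_0:=\int_\cQ\phi\ge4/5$. The law of $\Xi$ under $\IP_s$ has the density $\pi_0^{-1}\mathbf 1_\cQ\phi$, and $\chi$ is supported in $\cQ$.

Given the hidden variables, a round ends with heads and an accepted value in $\mathrm dZ$ with probability $\frac14\chi_0\rho\phi\dd Z$. This is the image of $\frac14\chi\phi\dd\Xi$ under $\Theta$. By~\eqref{eq:key}, the round therefore produces an output in $B$ with probability
\[
\frac{\pi_0}4\int\mathbf 1_{F(T)\in B}\,\chi\dd\IP_s .
\]

Similarly, on the event of tails and acceptance, the whole family $\xi$ has the distribution $\frac{\pi_0}4(1-\chi)\IP_s$. The choice of each variable to be read, and the final decision, depend only on variables already read and on auxiliary randomness. Given the record of the round, the unread variables therefore keep their law. So the conditional law of $\xi$ is $\IP_{s'}$.

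A round thus ends in acceptance with probability $\pi_0/4\ge1/5$. Summing over the independent rounds gives both identities and the bound on the work. Finally, $1-\chi=e^{-R}$ for $|\Xi|\le R/2$, and $\IP_s(|\Xi|>R/2)\le C2^{m/2}e^{-R^2/16}\le Ce^{-R}$.
\end{proof}

Let $C_*$ be an integer such that the work of a stage, conditional on the past, has $L^p$ norm at most $C_pM^{C_*}$ for all $p$. After the initialization, the algorithm runs stages with parameters $M_1,M_2,\dots$ until it produces an output. Here $M_1$ is the least power of two with $M_1\ge(2L)^{C_0}$, and $M_{j+1}:=M_j^{2C_*}$. We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $d\ge2$, let Assumption~\ref{ass} hold, and let $u$ solve~\eqref{eq:pde}. For every $L\in\N$ the algorithm stops almost surely, and its output $X$ has exactly the law of the coefficient vector of $(\Pi_LT,\Pi_Lu)$.

Let $W_{L,b}$ be the number of bit operations needed to run the algorithm and to determine $X$ up to an error $2^{-b}$. There is a constant $C$, and for every $p\in[1,\infty)$ a constant $C_p$, such that
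\[
\|W_{L,b}\|_{L^p(\Omega)}\le C_p\,(L+b)^C\qquad\text{for all }L,b\in\N .
\]
\end{theorem}

\begin{proof}
Let $\mathcal A_j$ be the event that stage $j$ is reached, let $s_j$ be the state at that time, and set $\nu_j:=\E(\mathbf 1_{\mathcal A_j}\IP_{s_j})$. The initialization gives $\nu_1=\IP$. Revealing sites does not change the average of $\IP_s$. So Lemma~\ref{lem:round} shows by induction that
\begin{equation}\label{eq:inv}
0\le\nu_{j+1}\le\nu_j\le\IP,\qquad
\IP(\text{output in stage $j$ and }X\in B)=(\nu_j-\nu_{j+1})(F(T)\in B).
\end{equation}
We claim that for every $p<\infty$,
\begin{equation}\label{eq:reach}
\IP(\mathcal A_{j+1})\le C_pM_j^{-p}.
\end{equation}
Write $M=M_j$. There are four ways in which stage $j$ can be reached and produce no output.

First, it may be that $N_0>N$. By~\eqref{eq:tail} this has probability at most $C\exp(-c(\log M)^{4/3})$.

Second, the work spent before the stage may be at least $M$. This work has $L^p$ norm at most $C_p(1+\sum_{i<j}M_i^{C_*})\le C_pM^{1/2}$ for every $p$. By Markov's inequality, the probability is at most $C_pM^{-p/2}$.

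Third, the test in Step 2 may fail. Let $s$ be the state after Step 1. Suppose that a realization $T$ of $\IP_s$ satisfies $\min_{|\theta|=1}\mu_\theta(T)\ge M^{-\epsilon_0}$. By~\eqref{eq:DF} and~\eqref{eq:psi}, for $|\theta|=1$,
\[
\sum_{\lambda\notin\Lambda}|\theta\cdot DF(T)\psi_\lambda|\le K\Bigl\|\sum_{\lambda\notin\Lambda}|\psi_\lambda|\Bigr\|_\infty\le KM^{-2\epsilon_0}.
\]
By~\eqref{eq:parseval}, the matrix with columns $DF(T)\psi_\lambda$, $\lambda\in\Lambda$, then has rank $q$ and smallest singular value at least $M^{-\epsilon_0}/2$. The thresholds give $\|T-T_0\|_\infty\le CM^{-3}$. By~\eqref{eq:DF} and~\eqref{eq:J}, this matrix differs from $J$ by at most $K\sqrt m\,M^{-3}$ in norm. So the test succeeds.

Consequently, if the test fails, then $\min_\theta\mu_\theta(T)<M^{-\epsilon_0}$ holds $\IP_s$-almost surely. Since $\nu_j\le\IP$, Proposition~\ref{prop:nondeg} bounds the probability of this third case by $C\exp(-c(\log M)^{4/3})$.

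Fourth, Step 3 may end without output. By Lemma~\ref{lem:round} this has probability at most $C\exp(-M^{1/10})$. This proves~\eqref{eq:reach}.

The total mass of $\nu_j$ is $\IP(\mathcal A_j)$, which tends to zero. So the algorithm stops almost surely, and summing~\eqref{eq:inv} over $j$ shows that $X$ has the law of $F(T)$.

If the output occurs in stage $j$, then $b$ digits of $F_0+\delta JZ$ require work polynomial in $M_j+b$. Hence
\[
\|W_{L,b}\|_{L^p}\le C_p\sum_{j\ge1}(M_j+b)^C\,\IP(\mathcal A_j)^{1/p}.
\]
Since $M_j=M_{j-1}^{2C_*}$ and~\eqref{eq:reach} holds for every exponent, the terms with $j\ge2$ sum to at most $C_pb^C$. The first term is at most $C_p(L+b)^C$.
\end{proof}

Exact samples can be used for discontinuous quantities of interest and for conditioning, with no further error analysis.

\begin{corollary}\label{cor}
Let the assumptions of Theorem~\ref{thm:main} hold.
\begin{enumerate}
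\item Let $0\ne g\in\cH_{1:L}$ have rational coefficients and let $t$ be rational. A Bernoulli variable with success probability $\IP((u,g)>t)$ can be sampled exactly with finite expected work. Hence this probability can be estimated without bias and with root mean square error $\varepsilon$ at expected work $O(\varepsilon^{-2})$.
\item Let data $\mathsf y=O\,F(T)+\eta$ be observed, where $O$ is a rational matrix, $\eta$ is independent standard normal noise, and the observed vector $\mathsf y$ is rational. Set $\mathcal Z:=\E\exp(-|O\,F(T)-\mathsf y|^2/2)$. The posterior law of $(\Pi_LT,\Pi_Lu)$ can be sampled exactly, with expected work at most $C_{O,\mathsf y}\,\mathcal Z^{-1}(L+b)^C$ for $b$ digits.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), note that in Step 3 the accepted vector $Z$ has a density of at most $3\phi$, and that $|\delta J^\top\theta|\ge cM^{-9/2}$ for unit vectors $\theta$. By~\eqref{eq:reach}, $\theta\cdot X$ therefore has a density bounded by
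\[
C\sum_{j\ge1}M_j^{9/2}\,\IP(\mathcal A_j)\le CL^C .
\]
So the number of digits of $X$ that decide whether $(u,g)>t$ has a geometric tail. The theorem and the Cauchy--Schwarz inequality bound the expected work. The estimate is the mean of $\lceil\varepsilon^{-2}\rceil$ independent samples.

For (2), draw independent copies of $X$ and accept each with probability $\exp(-|OX-\mathsf y|^2/2)$. The expected number of trials is $\mathcal Z^{-1}$, and Wald's identity gives the bound on the work.
\end{proof}

We close with some remarks on the scope of these results.

\begin{remark}
Theorem~\ref{thm:main} does not contradict Proposition~\ref{prop:lower}. In the round that produces the output, $\Theta(\Xi)$ is known to any precision, whereas $\Xi$ itself is never determined. The algorithm does not evaluate the solution for an input that was drawn beforehand.
\end{remark}

\begin{remark}
The theorem is a statement about complexity. Its exponent and constants grow as $\alpha$ decreases to $d$, and they are far too large for the algorithm to be practical as written. We have not tried to optimize them, and we report no numerical experiments.
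\end{remark}

\begin{remark}
Assumption~\ref{ass} is stronger than the summability condition on $(A_\ell)$ in~\cite{HLS}. Apart from computability, it enters only through Lemma~\ref{lem:field} and through the lower bound $A_\ell\ge c(1+\ell)^{-\alpha}$. Arbitrary summable spectra are not covered. Neither is the log-correlated case $\alpha=d$, where already the construction of a limit is a substantial problem; see~\cite{ABK} for a Euclidean model at weak disorder.
\end{remark}

\appendix

\section{A localized expansion of the random field}\label{app:field}

\begin{proof}[Proof of Lemma~\ref{lem:field}]
Set
\[
B(t):=\sum_{j\ge0}\frac{B_j\,t^{\alpha+j-1}}{\Gamma(\alpha+j)} .
\]
The function $t^{1-\alpha}B(t)$ is entire, of exponential type, and positive at $0$. So $B>0$ on some interval $(0,t_1]$, and $A_\ell=\int_0^\infty e^{-t(1+\ell)}B(t)\dd t$ for large $\ell$. For a rational $t_0\in(0,t_1/4]$ put
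\[
A_\ell':=A_\ell-\int_0^{t_0}e^{-t(1+\ell)}B(t)\dd t .
\]
Compare the integrals over $(t_1/4,t_1/2)$ and over $(t_1,\infty)$. This gives $A'_\ell\ge ce^{-t_1\ell/2}-Ce^{-t_1\ell}>0$ for $\ell\ge\ell_1$, with $\ell_1$ independent of $t_0$. For small $t_0$ the finitely many remaining $A'_\ell$ are positive too. We fix such a $t_0$. Then $0<A'_\ell\le Ce^{-t_0\ell}$ for all $\ell$.

The Poisson kernel of the sphere is
\[
p_t(z,x)=\sum_{\ell,m}e^{-t\ell}Y_{\ell m}(z)Y_{\ell m}(x)
=\frac{1-e^{-2t}}{|\IS^d|\,(1-2e^{-t}z\cdot x+e^{-2t})^{(d+1)/2}} .
\]
Let $\mathcal W$ be white noise on the product of the surface of the cube with $(0,t_0]$, and set
\[
I_x(z,t):=\bigl(\jmath(z)e^{-t}B(t)\bigr)^{1/2}\,p_{t/2}(z/|z|,x).
\]
The field $x\mapsto\int I_x\dd\mathcal W$ has the spectrum $A_\ell-A'_\ell$. So $T$ has the law of the sum of this field and an independent iGRF with spectrum $(A'_\ell)$.

For the second field we use the functions $\sqrt{A'_\ell}\,Y_{\ell m}$. There are at most $(\ell+1)^d$ of degree $\ell$. We attach them to one face $Q\in\cD_0$ and to indices $i\in\{\ell\}\times\{0,\dots,\ell\}^d$. All other $\psi_\lambda$ on level $0$ are zero. The $C^1$ norms of these functions are at most $Ce^{-c|\lambda|}$, and $\omega_\lambda\ge c$ on level $0$.

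For the first field, let $k\ge1$ and $Q\in\cD_k$. Let $\psi_{(Q,i)}(x)$ be the coefficient of $I_x$ with respect to the orthonormal tensor Legendre polynomial of degree $i$ on the cell
\[
Q\times(t_02^{-k},t_02^{1-k}] .
\]
The cells partition the domain of $\mathcal W$. By Parseval's identity, the resulting series has the required covariance.

On the cell, the base of the power in the denominator of $p_{t/2}$ is comparable to $(2^{-k}+|x-x_Q|)^2$. It changes by at most half of its value when $(z,t)$ is moved by at most $c2^{-k}$ into the complex domain. Hence $I_x$ and $2^{-k}\nabla_xI_x$ extend holomorphically to this neighborhood of the cell, where they are bounded by $C2^{-k(\alpha-1)/2}2^{kd}\omega_\lambda(x)$. The cell has volume comparable to $2^{-k(d+1)}$. The geometric decay of the Legendre coefficients of holomorphic functions now gives
\[
|\psi_\lambda(x)|+2^{-k}|\nabla\psi_\lambda(x)|\le C\,2^{-k(\alpha-d)/2}\,e^{-c(i_0+\dots+i_d)}\,\omega_\lambda(x).
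\]
This implies~\eqref{eq:psi} for any rational $0<\gamma<\min\{1,(\alpha-d)/2\}$ and $\varrho$ close enough to $1$.

By the same holomorphy, Gauss quadrature on the cell converges geometrically, uniformly in $Q$ and $x$. So $b$ digits of $\psi_\lambda(x)$ require work polynomial in $b+|\lambda|$. The functions on level $0$ are computable by Assumption~\ref{ass}.
\end{proof}

\section{Implementation with finitely many digits}\label{app:bits}

Here we explain why the real numbers in Sections~\ref{sec:disc} and~\ref{sec:exact} cause neither bias nor more than polynomial work.

A uniform variable is an infinite string of coin tosses, which are made when first needed and then stored. Random points are uniform in dyadic cubes, so the dyadic cubes that contain them are read off from their digits. A normal variable $\xi$ is obtained from a uniform one by inversion, and $b$ of its digits require work polynomial in $b+\xi^2$. Conditioning on $|\xi|\le r$ is done by rejection. The single variable that is conditioned to exceed its threshold is drawn by inversion. We charge at least $1+\xi^2$ operations for each draw. In a stage that is not skipped, the data inherited from earlier stages therefore have size at most $CM$.

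Every other real number is stored as the formula that defines it. These formulas are built from sums, products, elementary functions, $\cG$, $\beta$, $\beta_j$, $Y_{\ell m}$, and $\psi_\lambda$. Their depth is bounded if an iterated sum or product counts as one operation. Their denominators are sampling probabilities, powers of $|x-y|$, and numbers that are at least $M^{-C}$. Linear algebra is performed exactly, on rational matrices.

Consequently, $b$ digits of any such number require work polynomial in $b$, in $M$, and in the following sizes:
\begin{itemize}
\item the numbers of factors and the Fourier indices drawn in Lemma~\ref{lem:calc} and Proposition~\ref{prop:est};
\item $\log n$ and $|\lambda|$ for the sites that are drawn, and $\xi^2$ for the variables that are read;
\item $\log(1/|x-y|)$ for the steps of the random walk.
\end{itemize}
Each newly drawn size has moments of all orders, uniformly in $M$. The nesting of the estimators has bounded depth, and the random walk does not branch. So Minkowski's inequality gives bounds of the form $C_pM^C$ for the $L^p$ norm of the work, with $C$ independent of $p$.

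Each decision of the algorithm is of one of three kinds. It is an exact test on rational data, a comparison of a fresh uniform variable with a real number, or a test whether a fresh normal vector lies in a ball or a box. In the last two cases we compute more and more digits until the answer is certain. The probability that $b$ digits do not suffice is at most $CM^C2^{-b}$, so the decision is cheap. It agrees almost surely with the decision made in exact arithmetic. Rounded quantities and the work spent depend only on variables that have been drawn and on auxiliary coins, so they carry no information about unread sites.

Finally, further digits of the output $F_0+\delta JZ$ are obtained by continuing the strings of coin tosses that define $Z$. All precisions $b$ thus refer to one and the same sample $X$.

\begin{thebibliography}{99}

\bibitem{ARV} S.~Agapiou, G.~O. Roberts, and S.~J. Vollmer. Unbiased Monte Carlo: posterior estimation for intractable/infinite-dimensional models. \emph{Bernoulli}, 24:1726--1786, 2018.

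\bibitem{ABK} S.~Armstrong, A.~Bou-Rabee, and T.~Kuusi. Anomalous scaling limit of a Brownian particle in a log-correlated potential. arXiv:2610.12335, 2026.

\bibitem{BD} M.~Bachmayr and A.~Djurdjevac. Multilevel representations of isotropic Gaussian random fields on the sphere. arXiv:2011.06987, 2020.

\bibitem{BR} A.~Beskos and G.~O. Roberts. Exact simulation of diffusions. \emph{Ann. Appl. Probab.}, 15:2422--2444, 2005.

\bibitem{BCD} J.~Blanchet, X.~Chen, and J.~Dong. $\varepsilon$-strong simulation for multidimensional stochastic differential equations via rough path analysis. \emph{Ann. Appl. Probab.}, 27:275--336, 2017.

\bibitem{BZ} J.~Blanchet and F.~Zhang. Exact simulation for multivariate It\^o diffusions. \emph{Adv. in Appl. Probab.}, 52:1003--1034, 2020.

\bibitem{BN} F.~Bonizzoni and F.~Nobile. Regularity and sparse approximation of the recursive first moment equations for the lognormal Darcy problem. arXiv:2005.06863, 2020.

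\bibitem{Ch} J.~Charrier. Strong and weak error estimates for elliptic partial differential equations with random coefficients. \emph{SIAM J. Numer. Anal.}, 50:216--246, 2012.

\bibitem{DNPS} D.~D\~ung, V.~K. Nguyen, D.~T. Pham, and Ch.~Schwab. Approximation of PDE solution manifolds: sparse-grid interpolation and quadrature. arXiv:2601.22825, 2026.

\bibitem{EHM} D.~Elfverson, F.~Hellman, and A.~M{\aa}lqvist. A multilevel Monte Carlo method for computing failure probabilities. \emph{SIAM/ASA J. Uncertain. Quantif.}, 4:312--330, 2016.

\bibitem{FL} G.~E. Forsythe and R.~A. Leibler. Matrix inversion by a Monte Carlo method. \emph{Math. Tables Aids Comput.}, 4:127--129, 1950.

\bibitem{Good} I.~J. Good. Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes. \emph{Proc. Cambridge Philos. Soc.}, 56:367--380, 1960.

\bibitem{HM} S.~Heinrich and P.~Math\'e. The Monte Carlo complexity of Fredholm integral equations. \emph{Math. Comp.}, 60:257--278, 1993.

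\bibitem{HLS} L.~Herrmann, A.~Lang, and Ch.~Schwab. Numerical analysis of lognormal diffusions on the sphere. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 6:1--44, 2018. arXiv:1601.02500.

\bibitem{HS} L.~Herrmann and Ch.~Schwab. Multilevel quasi-Monte Carlo integration with product weights for elliptic PDEs with lognormal coefficients. \emph{ESAIM Math. Model. Numer. Anal.}, 53:1507--1552, 2019.

\bibitem{KO} M.~S. Keane and G.~L. O'Brien. A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.}, 4:213--219, 1994.

\bibitem{KNSV} K.~Kirchner, F.~Nobile, Ch.~Schwab, and T.~Vanzan. Optimized multilevel Monte Carlo methods in Banach spaces. arXiv:2605.24620, 2026.

\bibitem{LS} A.~Lang and Ch.~Schwab. Isotropic Gaussian random fields on the sphere: regularity, fast simulation and stochastic partial differential equations. \emph{Ann. Appl. Probab.}, 25:3047--3094, 2015.

\bibitem{LKPR} K.~{\L}atuszy\'nski, I.~Kosmidis, O.~Papaspiliopoulos, and G.~O. Roberts. Simulating events of unknown probabilities via reverse time martingales. \emph{Random Structures Algorithms}, 38:441--452, 2011.

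\bibitem{NP} \c{S}.~Nacu and Y.~Peres. Fast simulation of new coins from old. \emph{Ann. Appl. Probab.}, 15:93--115, 2005.

\bibitem{RG} C.-H. Rhee and P.~W. Glynn. Unbiased estimation with square root convergence for SDE models. \emph{Oper. Res.}, 63:1026--1043, 2015.

\bibitem{TSGU} A.~L. Teckentrup, R.~Scheichl, M.~B. Giles, and E.~Ullmann. Further analysis of multilevel Monte Carlo methods for elliptic PDEs with random coefficients. \emph{Numer. Math.}, 125:569--600, 2013.

\end{thebibliography}
\end{document}
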